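# Kinetic equations of interacting vacancies across a structural phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic equations of nonequilibrium evolution thermodynamics are derived from the master equation of a lattice in which vacancies interact over a finite range and hop much faster than they are created and absorbed. No mean-field approximation is made. The density obeys a closed equation fixed by the internal energy, even while the solid passes through a two-phase region. For nearest-neighbour attraction on the square lattice this is proved at every temperature, and the duration of the transition is found exactly.

Relaxation of a defective solid is usually described by equations of the Landau–Khalatnikov type [1]. Metlov's nonequilibrium evolution thermodynamics writes them through the internal energy or through its Legendre transform, the modified free energy [2–4]. The statistical support given in [3] is a time-independent probability distribution function (PDF) with a polynomial energy. It locates the stationary states, but the equations of motion remain a postulate, as they do in [4]. Rigorous derivations from fast hopping and slow reactions are known when the hopping is in equilibrium with independent sites [5,6]. For interacting lattice gases the diffusion equation has been derived under mixing conditions that exclude phase coexistence [7], and coexistence has been treated for a gradient model with continuous spins [8]. In surface kinetics, rate equations for a two-phase layer are obtained by assuming that fast diffusion keeps the layer in equilibrium [9]. Here that assumption is proved for vacancies, and the kinetic equations follow with explicit coefficients. I know of no earlier derivation of such an equation for a short-range lattice gas inside the coexistence region.

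Take a periodic cubic lattice of $V=L^d$ sites, with $\eta_x=1$ if the site $x$ is vacant and $\eta_x=0$ otherwise. The energy $E(\eta)$, in units of $kT$, is the sum of the translates of an arbitrary function of finitely many $\eta_x$. Summing the Gibbs distribution $\pi\propto e^{-E}$ over the arrangements of $n$ vacancies and $N=V-n$ atoms gives

$$f(n)\propto W e^{-U_V(n)},\qquad W=\frac{(N+n)!}{N!\,n!},\tag{1}$$

where $e^{-U_V}$ is the mean of $e^{-E}$ over these arrangements. The PDF of [3] is thus exact, with a temperature-dependent energy.

As $n/V\to c$, the quantity $(U_V-\ln W)/V$ tends to a continuous convex function $F(c)$. Cubes with fixed surroundings give the same limit, uniformly in $n$ and in the surroundings [10]. The internal energy per site and the energy of a defect are

$$U(c)=F(c)-c\ln c-(1-c)\ln(1-c),\qquad u=U'(c).\tag{2}$$

Time is measured in units of the vacancy lifetime $\tau$, so each vacancy is absorbed at rate 1. Let $e_x(\eta)$ be the energy needed to vacate $x$. Detailed balance then fixes the creation rate as the insertion weight [11]

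$$w_x=(1-\eta_x)e^{-e_x}.\tag{3}$$

Neighbouring sites exchange their contents at rates $K\kappa_{xy}(\eta)$. The $\kappa_{xy}$ obey detailed balance with $\pi$ and lie between two fixed positive constants. Otherwise they are arbitrary and may depend on position. The equation to be derived for $K\to\infty$ is

$$\frac{dc}{dt}=b(c)-c,\qquad b(c)=(1-c)e^{-u(c)}=c\,e^{-F'(c)}.\tag{4}$$

Let $P_t$ solve the master equation and let $\mathbb E$ be the mean over it. Write $\hat\xi(k)=V^{-1}\sum_x\xi_xe^{-ikx}$ and $\lambda_k=2K\sum_i(1-\cos k_i)$. The deviation from a uniform density $a$, on scales from the diffusion length $\sqrt K$ upwards, is measured by

$$Y[a]=\mathbb E\sum_k\frac{|\hat\xi(k)|^2}{1+\lambda_k},\qquad \xi_x=\eta_x-a.\tag{5}$$

The term $k=0$ is $\mathbb E(n/V-a)^2$. The nonequilibrium free energy per site is

$$\varphi(t)=V^{-1}\sum_\eta P_t(\eta)\,[E(\eta)+\ln P_t(\eta)].\tag{6}$$

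Call a density $c_*$ *regular* if, on a short interval on each side of it, $|F'(c)-F'(c_*)|$ either vanishes identically or has a concave logarithm. This allows two-phase intervals, their end points and critical points. The main result is the following.

*Let $K,L\to\infty$, and let the initial distributions satisfy $Y[c_0]\to0$ with $0<c_0<1$. Let $c(t)$ solve (4) with $c(0)=c_0$. Suppose that either*

*(a) $L^2/K\to0$, or*

*(b) all the values $c(t)$ are regular, with no relation imposed between $K$ and $L$.*

*Then*

$$Y[c(t)]\to0,\qquad \varphi(t)\to F(c(t)),\tag{7}$$

*the first uniformly on bounded time intervals and the second for every $t>0$. If $F$ has a single minimum point, $n/V\to c(t)$ in mean square uniformly over all $t\ge0$.*

The initial state need not be in local equilibrium. Vacancies placed independently at random, as after a quench, are admitted. The second limit in (7) says that the relative entropy per site between $P_t$ and the Gibbs distribution with chemical potential $F'(c(t))$ tends to zero. So the whole distribution is thermodynamic in this sense, and not only its mean density.

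Below, $C$ denotes constants independent of $K$, $L$, $t$ and the block size $\ell$. The sign $\asymp$ means that a ratio lies between $1/C$ and $C$.

We begin with an equilibrium property that holds at every temperature, using an insertion argument in the manner of Ginibre [12]. Let $Z_n$ be the partition function of a cube of side $\ell$ with $n$ vacancies and fixed surroundings. Put $S=\sum_xw_x$, summed over the cube, and let $S_n$ be its canonical mean $[S]_n$. For any function $g$,

$$(n+1)Z_{n+1}[g]_{n+1}=Z_n\Big[\sum_xw_x\,g(\eta^{+x})\Big]_n,$$

where $\eta^{+x}$ has an extra vacancy at $x$. One insertion changes $S$ by at most $C$. Taking $g=1$ and $g=S$ therefore gives

$$(n+1)Z_{n+1}=Z_nS_n,\qquad S_{n+1}-S_n=\frac{\operatorname{Var}_nS}{S_n}+O(1).\tag{8}$$

Also $S\asymp\ell^d-n$. On a compact range of densities in $(0,1)$, the second difference of $\ln Z_n$ is then at least $-C\ell^{-d}$, so $F-Cc^2$ is concave there. Since $F$ is convex, $F'$ exists and is locally Lipschitz. In particular, (4) has a unique solution.

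Slopes of concave functions converge locally uniformly when the limit is differentiable. Hence $S_n/\ell^d-b(n/\ell^d)\to0$. Near $c=1$ we have $S/\ell^d\le C(1-c)$. Near $c=0$ we have $S/\ell^d=e^{-u_0}+O(c+1/\ell)$, where $u_0$ is the energy of an isolated vacancy. So the convergence is uniform on $[0,1]$, and $b$ is continuous there with $b\asymp1-c$. The second relation in (8) now gives $\operatorname{Var}_nS=o(\ell^{2d})$. Thus, uniformly in $n$ and in the surroundings,

$$\big[\,|S/\ell^d-b(n/\ell^d)|\,\big]_n\to0\qquad(\ell\to\infty).\tag{9}$$

The function $\theta(c)=c/(c+b(c))=1/(1+e^{-F'(c)})$ is a bounded substitute for the chemical potential. It is continuous and nondecreasing on $[0,1]$, and

$$c\,b(c')-c'b(c)\asymp\theta(c)-\theta(c').\tag{10}$$

Write $\langle a_x\rangle=V^{-1}\sum_x\mathbb E\,a_x$, $\bar c=\langle\eta_x\rangle$ and $B=\langle w_x\rangle$. Then $\dot{\bar c}=B-\bar c$ and $B\asymp1-\bar c$, so $\bar c$ stays in a compact part of $(0,1)$. Put

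$$\beta(c)=c\,b(\bar c)/\bar c-b(c).$$

By (10), $\beta(c)\asymp\theta(c)-\theta(\bar c)$. For all $c\in[0,1]$,

$$\beta(c)^2\le C\,[F(c)-F(\bar c)-F'(\bar c)(c-\bar c)]\le C\beta(c)(c-\bar c).\tag{11}$$

Indeed, away from 0 and 1 we have $\beta\asymp F'(c)-F'(\bar c)$, with $F'$ monotone and Lipschitz. Near 0 and 1 all three expressions are of order one.

Now consider the free energy balance. Let $\rho=P_t/\pi$, and let a superscript $xy$ denote the exchange of two sites. Hopping lowers $\varphi$ at the rate

$$D=\frac K{2V}\sum_{\rm bonds}\pi\big[\kappa_{xy}(\rho^{xy}-\rho)\ln(\rho^{xy}/\rho)\big].$$

Creation and absorption lower it at the rate $V^{-1}\sum(j_+-j_-)\ln(j_+/j_-)$. Here $j_+=P_t(\eta)w_x$ and $j_-=P_t(\eta^{+x})$, and the sum runs over $x$ and over $\eta$ with $\eta_x=0$. The totals of $j_+$ and $j_-$ are $VB$ and $V\bar c$. The log-sum inequality gives

$$\dot\varphi\le-D-(B-\bar c)\ln(B/\bar c).\tag{12}$$

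Since $|\varphi|\le C$, we have $\int_0^\infty D\,dt\le C$.

Put $Q_{xy}=\pi[(\sqrt{\rho^{xy}}-\sqrt\rho)^2]$. The sum of $Q_{xy}$ over bonds is at most $CVD/K$. For distant sites we need the moving particle estimate of Spohn, Yau and Quastel [13,14],

$$V^{-1}\sum_xQ_{x,x+y}\le C|y|^2D/K.\tag{13}$$

Here is a proof for the present setting. One exchange alters $\pi$ by a bounded factor. For a product of boundedly many exchanges, the $L^2$ norm of the increment of a function is therefore at most $C$ times the sum of the separate norms. So it suffices to exchange the ends of a chain of sites along an axis, with a fixed spacing larger than the interaction range. Given all other sites, the sites of the chain are independent, and their energies $e_x$ take boundedly many values.

We claim that the norm for exchanging the ends of a stretch of the chain is at most $C_m$ times the sum of the norms for its consecutive pairs, where $m$ is the number of values in the stretch. Mark the sites with the same value as the first. Exchanges of marked sites preserve the measure. The norm for the first and last marked sites is thus at most twice the sum of the norms for successive marked sites. An exchange of successive marked sites is a product of at most five exchanges. These involve consecutive sites, or the ends of the gap between the marked sites, and the gap has at most $m-1$ values. The piece after the last marked site is treated in the same way. Induction on $m$ proves the claim. Squaring, applying the Cauchy inequality and averaging gives (13).

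Next come block estimates of the type introduced in [15]. Let $c_x$ and $w_x^\ell$ be the averages of $\eta$ and $w$ over the cube of side $\ell$ at $x$. Condition $P_t$ on the surroundings of this cube and on its number of vacancies. Hopping in the cube is then a finite irreducible chain, and only finitely many canonical measures occur. By the logarithmic Sobolev inequality for finite chains, the relative entropy with respect to the canonical measure is on average at most $C_\ell D/K$.

Let $\ell\to\infty$ so slowly that $C_\ell/K$, $\ell^2/K$ and $\ell/L$ tend to zero. Denote by $\varepsilon$ any nonnegative function of time whose integral over every bounded interval tends to zero. Then

$$\langle|w_x^\ell-b(c_x)|\rangle\le\varepsilon,\qquad|\varphi-\langle F(c_x)\rangle|\le\varepsilon.\tag{14}$$

The first bound follows from (9) and Pinsker's inequality. For the second, tile the lattice with cubes and average over shifts of the tiling. Surfaces and leftover sites cost $O(1/\ell+\ell/L)$ per site.

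The entropy of $P_t$ is at least the sum of the conditional entropies of the cubes. Each of these equals the mean of the cube's energy plus $\ln Z_n$, less the relative entropy just estimated. This gives $\varphi\le\langle F(c_x)\rangle+\varepsilon$. The entropy is also at most the sum of the unconditioned entropies of the cubes. The number of vacancies in a cube carries entropy at most $\ln(\ell^d+1)$, so the Gibbs variational inequality gives the opposite bound.

Different cubes can be compared only through $\theta$, since their densities may belong to different phases. Put $\Gamma=\theta(c_x)-\theta(c_{x+y})$. We show that, uniformly in $y$,

$$\langle\Gamma^2\rangle\le C|y|^2D/K+\varepsilon.\tag{15}$$

Suppose first that the cubes are farther apart than the interaction range. For a site $p$ in the first and $q$ in the second, $\pi\eta_pw_q$ turns into $\pi\eta_qw_p$ under their exchange. Hence

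$$\mathbb E[\Gamma(\eta_pw_q-\eta_qw_p)]=\pi\big[\eta_pw_q\big(\Gamma\rho-(\Gamma\rho)^{pq}\big)\big].$$

The exchange alters $\Gamma$ by $o(1)$, so the right side is at most $CQ_{pq}^{1/2}(\mathbb E\Gamma^2+o(1))^{1/2}+o(1)$. Average over $p$, $q$ and $x$. By (14) and (10), the left side becomes at least $\langle\Gamma^2\rangle/C-\varepsilon$, and (13) gives (15). Two nearby cubes are each compared with a third at a distance of order $\ell$.

From now on $Y=Y[\bar c]$, so that $Y[a]=Y+(\bar c-a)^2$. Put

$$X=\langle\beta(c_x)(c_x-\bar c)\rangle,\qquad\vartheta_x=\theta(c_x)-\theta(\bar c).$$

Average (15) over the displacement $y$ of a random walk with characteristic function $e^{-\lambda_k/A}$, where $A>1$ is fixed. Its mean square displacement is $2dK/A$. Since $A(1-e^{-\lambda/A})\asymp\min(\lambda,A)$, we get

$$\mathbb E\sum_k\min(\lambda_k,A)|\hat\vartheta(k)|^2\le C(D+A\varepsilon).$$

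Moreover, $X\asymp\langle\vartheta_x(c_x-\bar c)\rangle$, and $\langle\vartheta_x^2\rangle\le CX$ by (11). Block averaging does not increase $|\hat\xi(k)|$, and $\sum_k|\hat\xi|^2\le1$. The Cauchy inequality with the weights $1+\min(\lambda_k,A)$ gives

$$X\le C(X+D+A\varepsilon)^{1/2}(Y+1/A)^{1/2}.\tag{16}$$

The quantity $Y$ is a negative Sobolev norm, used alongside the entropy as in [16]. Let $G$ be the lattice kernel with symbol $1/(1+\lambda_k)$, and put $\psi=G*\xi$. Then $Y=\mathbb E\Psi$ with $\Psi=V^{-1}\sum_x\xi_x\psi_x$. We have $G(0)\to0$, and for a unit vector $e$ we have $2dK[G(0)-G(e)]=1-G(0)$.

An exchange across a bond changes $\Psi$ by at most $CV^{-1}(|\psi_x-\psi_y|+1/K)$. By Parseval's identity,

$$\sum_{\rm bonds}\mathbb E(\psi_x-\psi_y)^2=\frac VK\,Y_1,\qquad Y_1=\mathbb E\sum_k\frac{\lambda_k|\hat\xi|^2}{(1+\lambda_k)^2}\le Y.$$

The contribution of hopping to $\dot Y$ is

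$$-\frac K2\sum_{\rm bonds}\pi\big[\kappa_{xy}(\Psi^{xy}-\Psi)(\rho^{xy}-\rho)\big].$$

By the Cauchy inequality its modulus is at most $C[D(Y_1+1/K)]^{1/2}$.

Since $\langle\psi_x\rangle=0$, the change of $\bar c$ contributes nothing. Creation and absorption contribute $2\langle(w_x-\eta_x)\psi_x\rangle+O(G(0))$. Write

$$w_x-\eta_x=\Big(\frac{b(\bar c)}{\bar c}-1\Big)\eta_x+\Big(w_x-\frac{b(\bar c)}{\bar c}\eta_x\Big).$$

The first term gives at most $CY$. The second may be replaced by its block average at a cost $C\ell/\sqrt K$, by the bound on the gradient of $\psi$. By (14) it may then be replaced by $-\beta(c_x)$. Using $\langle\psi_x^2\rangle\le Y$ and (11), we obtain

$$\dot Y\le C[D(Y_1+1/K)]^{1/2}+C(Y+X)+\varepsilon.\tag{17}$$

The same calculation gives $|\dot Y|\le C(1+\sqrt D)$.

We can now pass to the limit. Along a subsequence, $\bar c$ and $Y$ converge locally uniformly, the monotone functions $\varphi$ converge pointwise, and $\sqrt D$ converges weakly in $L^2$ to some $\delta(t)\ge0$. The distributions of $c_x$, with $x$ uniform, converge as measures in $(t,c)$. Keep the same letters for the limits, and let $\langle\cdot\rangle$ be the mean over the limiting distribution of $c$ at time $t$. By (14), $B=\langle b\rangle$ and $\varphi=\langle F\rangle$ for almost all $t$. Solving (16) for $X$, taking the limit and then letting $A\to\infty$, we find from (16) and (17)

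$$X\le C(Y+\delta\sqrt Y),\qquad\dot Y\le C(Y+\delta\sqrt Y),\qquad Y(0)=0.\tag{18}$$

Put $h=\varphi-F(\bar c)$ and $\Delta=B-b(\bar c)=-\langle\beta\rangle$. The quantity $\Delta$ is the error of (4), since $\dot{\bar c}=b(\bar c)-\bar c+\Delta$. By (11),

$$\Delta^2\le Ch\le CX.$$

The dissipation in (12) is convex in $\sqrt D$ and $B$, so the inequality survives the weak limit with $\delta^2$ in place of $D$. Subtracting $dF(\bar c)/dt$ gives, in the sense of measures,

$$\dot h\le-\delta^2-\dot{\bar c}\,\ln\big(1+\Delta/b(\bar c)\big).\tag{19}$$

It suffices to prove $Y\equiv0$. Then $X$, $h$ and $\Delta$ vanish almost everywhere, and $\bar c=c(t)$. Monotonicity of $\varphi$ gives $\varphi=F(c(t))$ for all $t>0$. The limit is the same for every subsequence, which is (7).

In case (a), $\lambda_k\ge K/(CL^2)\to\infty$ for all $k\ne0$, so $Y_1\to0$. In the estimate of $X$, the mode $k=0$ gives $C\sqrt{XY}$. The other modes give at most $C(D/A+\varepsilon)^{1/2}$, which disappears in the limit. So (18) holds without the terms containing $\delta$, and $Y\equiv0$.

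In case (b), suppose that the largest $t_0$ with $Y=0$ on $[0,t_0]$ is finite. Then $c_*=\bar c(t_0)=c(t_0)$ is regular. For $t_0<t<t_0+1$, (18) gives $\sqrt{Y(t)}\le C\int_{t_0}^t\delta$, and hence

$$\int_{t_0}^th\le C\int_{t_0}^tX\le C\Big(\int_{t_0}^t\delta\Big)^2\le C(t-t_0)\int_{t_0}^t\delta^2=o(t-t_0).$$

The function $h$ has bounded variation, so $h(t_0+)=0$. For $t_0=0$ this shows that any initial excess of free energy is lost at once.

If $F'(c_*)=0$, then $\varphi(t_0+)=\min F$ and $\varphi$ cannot fall further. Thus $\delta=0$ and $Y=0$ afterwards, a contradiction.

Otherwise let $\alpha=\pm1$ be the sign of $b(c_*)-c_*$, and put

$$r=\alpha(c-c_*),\qquad s=\alpha(\bar c-c_*),\qquad g(r)=\alpha[F'(c)-F'(c_*)],\qquad\Phi(r)=\int_0^rg\ \ge0.$$

Just after $t_0$, $\Delta$ is small because $h$ is small. So $\dot s$ lies between two positive constants.

By regularity, $g=\Theta(\Phi)$ on some interval $[0,s_0]$, with $\Theta$ concave and nondecreasing and $\Theta(0)=0$. Indeed, either $g=0$ and we take $\Theta=0$, or $d\Theta/d\Phi=(\ln g)'$ is nonincreasing. Take $s_0$ so small that $c_*\pm s_0\in(0,1)$, and continue $\Theta$ as a constant beyond $\Phi(s_0)$. For $s\le s_0/2$ and every $c\in[0,1]$,

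$$\alpha\beta(c)/b(\bar c)\le\Theta(\Phi(r))-g(s)+C\beta(c)(c-\bar c).\tag{20}$$

To see this for $|r|\le s_0$, note that

$$\frac{\beta(c)}{b(\bar c)}=\frac c{\bar c}\big(1-e^{F'(\bar c)-F'(c)}\big)=F'(c)-F'(\bar c)+O\big(\beta(c)(c-\bar c)\big).$$

Here $\alpha[F'(c)-F'(\bar c)]=g(r)-g(s)$. Also $g(r)\le\Theta(\Phi(r))$, because $g\le0$ for $r<0$. For $|r|>s_0$, the last term of (20) exceeds any given multiple of $|\beta(c)|$ once $C$ is large. This is enough, since $\Theta(\Phi(r))\ge g(s)$ for $r>s_0$, while $g(s)\le C|\beta(c)|$ for $r<-s_0$ by the monotonicity of $\theta$.

Now $\langle\Phi(r)\rangle=\Phi(s)+h$. Expand the logarithm in (19), with an error $O(\Delta^2)=O(X)$, and apply Jensen's inequality to (20). This gives

$$\dot h\le-\delta^2+\dot s\,[\Theta(\Phi(s)+h)-g(s)]+CX.$$

Add the inequality for $\dot Y$ in (18) and use $C\delta\sqrt Y\le\delta^2+C^2Y$. The dissipation cancels, and $z=h+Y$ satisfies

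$$\dot z\le\dot s\,[\Theta(\Phi(s)+z)-g(s)]+Cz,\qquad z(t_0+)=0.\tag{21}$$

If $\Theta=0$, as on a two-phase interval, Gronwall's inequality gives $z=0$. Otherwise define $q\ge s$ by $\Phi(q)=\Phi(s)+z$, so that $q<s_0$ for a short time. Convexity gives $z\le g(q)(q-s)$, and (21) becomes

$$g(q)\dot q\le g(q)\,[\dot s+C(q-s)].$$

The singular part of $\dot z$ is nonpositive, and this increasing change of variable keeps it so. For $t>t_0$ we have $g(q)>0$. Hence $d(q-s)/dt\le C(q-s)$ with zero initial value, and $q=s$. In both cases $Y$ vanishes beyond $t_0$. This contradiction proves (7).

For the last assertion, the Gibbs variational inequality at fixed $n$ and the monotonicity of $\varphi$ give $\mathbb EF(n/V)\le\varphi(t_1)+o(1)$, uniformly in $t\ge t_1$. By (7), the right side tends to $F(c(t_1))$, which is close to $\min F$ for large $t_1$. If the minimum point is unique, both $n/V$ and $c(t)$ stay near it for all $t\ge t_1$. The derivation is complete.

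Condition (b) concerns only the equilibrium equation of state. It holds on any side of a point where $F''$ is Lipschitz and positive up to that point, because $(\ln g)''=(gg''-g'^2)/g^2<0$ for small $r$. This covers every finite-range interaction in one dimension or at high temperature, where the pressure is analytic.

It also covers nearest-neighbour attraction,

$$E=u_0\sum_x\eta_x-J\sum_{\rm bonds}\eta_x\eta_y,\qquad J>0,$$

at every temperature for $d=2$ and at every $T\ne T_c$ for $d\ge3$. At chemical potential $\mu$, the spins $\sigma_x=2\eta_x-1$ form an Ising ferromagnet with coupling $J/4$ and field $H=(\mu-\mu_c)/2$, where $\mu_c=u_0-dJ$. The density is $c=(1+M(H))/2$, with $M$ the magnetization. Thus $F'=\mu_c$ between $c_\pm=(1\pm M(0+))/2$. Outside this interval $F$ is analytic by the Lee–Yang theorem [17]. By symmetry, only the right side of $c_+$ needs checking.

For $T\ne T_c$, the truncated pair correlation of the plus state at $H=0$ decays exponentially; see [18] and the results collected there. By the GHS inequality [19], it bounds the pair correlation in any box with plus boundary and $H\ge0$. The FKG inequality [20] gives, as in [21],

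$$|\langle\sigma_x;\sigma_y;\sigma_v\rangle|\le2\langle\sigma_x;\sigma_y\rangle+2\langle\sigma_x;\sigma_v\rangle,$$

where the brackets denote Ising cumulants. Choosing $x$ opposite the shortest side of the triangle shows that $M''$ is bounded for $H>0$. Also $M'\ge1/C$ for small $H>0$, because $F'$ is Lipschitz. So $F''=4/M'$ is Lipschitz and positive up to $c_+$.

For $d=2$ and $T=T_c$, the ratio $M(H)/H^{1/15}$ has a finite positive limit as $H\downarrow0$ [22]. By [17], $M$ is analytic with positive real part for $\operatorname{Re}H>0$. Vitali's theorem, applied to $a^{-1/15}M(aH)$ as $a\downarrow0$, allows the asymptotic form to be differentiated. So $M$ is an increasing convex function of $\ln H$ for small $H$. Equivalently, $\ln H$ is concave in $M$, which is regularity.

We can now return to the equations of evolution thermodynamics. Stationary states of (4) satisfy $n=Ne^{-u}$ exactly, which is the equation of state of [3]. For any interaction, (4) reads

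$$\frac{dc}{dt}=-\gamma(c)\Big[U'(c)-\ln\frac{1-c}{c}\Big],\qquad\gamma=\frac{b-c}{\ln(b/c)}>0.\tag{22}$$

For attractive pair interactions, both kinds of equation proposed in [3] follow. In the grand canonical distribution, all covariances of the $\eta_x$ are nonnegative by FKG. For a coupled pair the covariance is at least some $\nu>0$, uniformly in $L$ and locally uniformly in $\mu$. This is clear when the other sites are fixed, and the conditional means, being increasing functions, add a nonnegative amount. Hence $dc/d\mu\ge c(1-c)+\nu$, and in the limit

$$U''=F''-\frac1{c(1-c)}\le\frac1{c(1-c)+\nu}-\frac1{c(1-c)}<0$$

almost everywhere. The defect energy $u$ therefore decreases strictly with $c$. The modified free energy $\tilde F(u)=U-uc$ is defined over the whole range of densities, with $\tilde F'=-c$.

Let $c_e$ be the stationary state that the solution approaches, and let $u_e=u(c_e)$. Then (4) is equivalent to either of

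$$\frac{dc}{dt}=\gamma_n\Big(\frac{\partial U}{\partial c}-u_e\Big),\qquad\frac{du}{dt}=-\gamma_u\Big(\frac{\partial\tilde F}{\partial u}+c_e\Big),\tag{23}$$

with

$$\gamma_n=\frac{b(c)-c}{u(c)-u_e}>0,\qquad\gamma_u=U''(c)\,\frac{b(c)-c}{c-c_e}>0.\tag{24}$$

These are the equations of [3], always with the upper signs. Their coefficients are not free constants but are fixed by $U$ and $\tau$. The defect energy remains a valid state variable inside the two-phase region, where the chemical potential is constant and cannot label the state.

In that region (4) is linear, $\dot c=(e^{-\mu_c}-1)c$. Restoring units, for nearest-neighbour attraction with $u_0\ne dJ$ the passage between the states of low and high defectiveness takes the time

$$t_*=\tau\,\frac{\ln(c_+/c_-)}{\big|e^{(dJ-u_0)/kT}-1\big|}.\tag{25}$$

On the square lattice below $T_c$, the Onsager–Yang formula [23] gives $2c_\pm=1\pm[1-\sinh^{-4}(J/2kT)]^{1/8}$, so (25) is fully explicit. Since $F$ is convex, the stationary states of (4) form a single point or a single interval. The two separated stable states of the cubic approximation in [3] do not survive in the limit of fast hopping.

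In summary, the kinetic equations of vacancies follow from a time-dependent microscopic distribution with short-range forces, and the derivation remains valid through a first-order transition. In a sample small compared with the diffusion length, no condition on the finite-range interaction or the temperature is needed. In larger samples the regularity condition (b) enters. I have not verified it for a passage through the critical point itself when $d\ge3$, nor for general interactions at low temperature. The absorption rate was taken independent of the surroundings. The argument gives no rate of convergence in $K$, so it does not describe metastability at a finite hopping rate.
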